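# A short self-contained proof that least squares is minimax under the quantile risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hanchi, Maddison and Erdogdu computed the exact minimax quantile risk of random-design linear regression with Gaussian noise, and showed that least squares attains it. Their proof uses a Bayesian criterion for quantile risks, a calculus of generalized inverses, and Anderson's inequality, which is usually derived from the Brunn–Minkowski inequality. We give a short proof that assumes none of these. The Gaussian case of Anderson's inequality follows from a crude bound and one rotation. A single application of bounded convergence then gives the minimax lower bound, for singular and nonsingular designs together. The differentiability hypotheses of the original theorem are not needed.

## 1. The theorem

Fix $n,d\ge1$, $\sigma>0$ and a distribution $P_X$ on $\mathbb R^d$. As throughout [EME], $P_X$ is not concentrated on a hyperplane. We need this only in the form

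$$
\mathbb P(\langle u,X\rangle\ne0)>0\qquad\text{for every }u\neq0. \tag{1}
$$

Under $\mathbb P_w$, for $w\in\mathbb R^d$, we observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$, where

$$
Y=\langle w,X\rangle+\eta,\qquad (X,\eta)\sim P_X\times N(0,\sigma^2).
$$

For an error function $e:\mathbb R\to\mathbb R$, the excess error of $v\in\mathbb R^d$ is

$$
\mathcal E_w(v)=\mathbb E_w\, e(\langle v,X\rangle-Y)-\inf_{v'}\mathbb E_w\, e(\langle v',X\rangle-Y).
$$

An estimator $\hat w$ is a measurable function of the sample. For $\delta\in(0,1)$, its worst-case quantile risk is

$$
R_\delta(\hat w)=\sup_{w\in\mathbb R^d}\ \inf\{t\ge0:\ \mathbb P_w(\mathcal E_w(\hat w)\le t)\ge1-\delta\}.
$$

A *least squares estimator* $\hat w_{\rm LS}$ is any estimator that minimizes $v\mapsto\sum_i(\langle v,X_i\rangle-Y_i)^2$. Put

$$
L(u)=\mathbb E\,e(\langle u,X\rangle+\eta)-\mathbb E\,e(\eta),
\qquad
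A=\frac1{\sigma^2}\sum_{i=1}^nX_iX_i^{\mathsf T}.
$$

On the event that $A$ is invertible, let $Z$ have conditional law $N(0,A^{-1})$ given $X_1,\dots,X_n$. On the complementary event, set $L(Z)=\infty$. In the notation of [EME], $L=\widetilde{\mathcal E}$ and $A^{-1}=(\sigma^2/n)\widehat\Sigma_n^{-1}$.

**Theorem.** *Let $e$ be even and strictly convex, and suppose that $\mathbb E\,e(\langle u,X\rangle+\eta)$ is finite for every $u$. Then for every $\delta\in(0,1)$,*

$$
\inf_{\hat w}R_\delta(\hat w)=q_\delta:=\inf\{t\ge0:\ \mathbb P(L(Z)\le t)\ge1-\delta\},
$$

*where $\inf\varnothing=\infty$. Every least squares estimator attains this value.*

This is the main theorem of [EME], stated in Section 2 of that paper. It is proved there under additional differentiability hypotheses on $e$ and $L$.

## 2. Previous work and what is new

For the square error, lower bounds of order $\sigma^2(d+\log(1/\delta))/n$ are due to Lecué and Mendelson [LM] and Mendelson [Me]. Mourtada [Mo] found the exact minimax *expected* square error, using Gaussian priors of growing variance.

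The minimax theorem for the Gaussian location model with a bowl-shaped loss is classical [PW, Theorem 28.7]. It rests on Anderson's inequality [An]. One cannot simply apply it conditionally on the design: the unfavourable parameter would then depend on the design, and the design may be singular.

The only proof of the full theorem known to me is that of [EME], which adapts Mourtada's argument. The proof below keeps the classical Gaussian prior and makes two simplifications.

**The geometric input is proved directly.** The proof in [EME] quotes Anderson's inequality, whose standard proofs use the Brunn–Minkowski inequality or the Prékopa–Leindler inequality. We show instead that the best constant $C$ in its Gaussian case satisfies $C\le2^d$ and $C\le\sqrt C$. This uses no induction on dimension, transport map or approximation. The inequality is classical, but I have not seen this proof of it.

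**The quantile machinery is removed.** The proof in [EME] develops a Bayesian criterion from a list of properties of generalized inverses. To apply it, the authors prove that a sequence of distribution functions is monotone, compute its limit through intersections of sets, and treat singular designs separately.

We instead fix one set $K$ and regard its Gaussian measure as a function of the *inverse* covariance matrix. This function extends continuously, by zero, to singular matrices, so the limit is immediate. Quantiles enter only in the last lines, through their definition. The reduction to a fixed threshold is standard; see [MVS, Theorem 4].

The devices in Lemma 1 have precedents. Brascamp and Lieb [BL] used sums and differences to produce symmetric slices in their proof of Prékopa's theorem. Applying a best constant to such slices is Ball's doubling argument from the theory of Brascamp–Lieb inequalities, used recently in [NT] and [Mi]. Those two papers go on to use preservation of log-concavity under convolution and the central limit theorem. We need neither, because the constant improves itself, as in the tensor power trick.

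## 3. The proof

Let $\mathcal K$ be the family of compact convex sets $K\subset\mathbb R^d$ with $K=-K$, including the empty set. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, with density $\varphi$.

**Lemma 1** (Anderson's inequality, Gaussian case). *For all $K\in\mathcal K$ and $a\in\mathbb R^d$, we have $\gamma(K+a)\le\gamma(K)$.*

*Proof.* We first prove this up to a factor $2^d$. Assume $K\neq\varnothing$, and let $b$ be a point of $K+a$ nearest to the origin. If $x\in K+a$, then $(x-b)/2\in(K-K)/2=K$ and $|(x-b)/2|\le|x|$. Changing variables gives

$$
\gamma(K)\ \ge\ 2^{-d}\int_{K+a}\varphi\Big(\frac{x-b}2\Big)\,dx\ \ge\ 2^{-d}\gamma(K+a).
$$

So there is a least constant $C\in[0,2^d]$ such that $\gamma(K+a)\le C\gamma(K)$ for all $K\in\mathcal K$ and all $a$.

Now let $U,V$ be independent standard Gaussian vectors. Then $(U+V)/\sqrt2$ and $(U-V)/\sqrt2$ are also independent standard Gaussian vectors. For $K\in\mathcal K$ and $u\in\mathbb R^d$, the slice

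$$
S_u=\Big\{v:\ \frac{u+v}{\sqrt2}\in K\ \text{ and }\ \frac{u-v}{\sqrt2}\in K\Big\}
$$

is compact, convex and invariant under $v\mapsto-v$, so $S_u\in\mathcal K$. Since $K-a=-(K+a)$,

$$
\begin{aligned}
\gamma(K+a)^2
&=\mathbb P\Big(\frac{U+V}{\sqrt2}\in K+a,\ \ \frac{U-V}{\sqrt2}\in K-a\Big)\\
&=\mathbb P\big(V\in S_U+\sqrt2\,a\big)\\
&\le C\,\mathbb P(V\in S_U)\ =\ C\,\gamma(K)^2 .
\end{aligned}
$$

The inequality is the definition of $C$, applied conditionally on $U$. Since $K$ and $a$ were arbitrary, the minimality of $C$ gives $C\le\sqrt C$. Hence $C\le1$. ∎

**Lemma 2.** *Let $K\in\mathcal K$ and $p(K)=\mathbb P(A\text{ is invertible and }Z\in K)$. For every estimator $\hat w$ and every least squares estimator $\hat w_{\rm LS}$,*

$$
\inf_w\mathbb P_w(\hat w-w\in K)\ \le\ p(K)\ \le\ \inf_w\mathbb P_w(\hat w_{\rm LS}-w\in K).
$$

*Proof.* When $A$ is invertible, $\hat w_{\rm LS}-w=\sigma^{-2}A^{-1}\sum_i\eta_iX_i$, where $\eta_i=Y_i-\langle w,X_i\rangle$. Given the design, this vector has law $N(0,A^{-1})$. This proves the second inequality.

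For the first, define on positive semidefinite matrices $B$ the function

$$
g(B)=\frac{\sqrt{\det B}}{(2\pi)^{d/2}}\int_K\exp\big(-\tfrac12u^{\mathsf T}Bu\big)\,du .
$$

It is continuous because $K$ is bounded. If $B$ is singular, then $g(B)=0$. Otherwise $g(B)=\gamma(B^{1/2}K)$ is the $N(0,B^{-1})$-probability of $K$. Thus $0\le g\le1$ and $p(K)=\mathbb E\,g(A)$.

Fix $\lambda>0$. Draw the parameter $W\sim N(0,\lambda^{-1}I)$ independently of the design and the noise. Given the sample, the density of $W$ at $w$ is proportional to

$$
\exp\Big(-\frac1{2\sigma^2}\sum_i\big(Y_i-\langle w,X_i\rangle\big)^2-\frac\lambda2|w|^2\Big).
$$

This is a Gaussian density with inverse covariance $B=A+\lambda I$ and some mean $m$. By the symmetry of $K$ and Lemma 1,

$$
\mathbb P(\hat w-W\in K\mid\text{sample})
=\gamma\big(B^{1/2}K+B^{1/2}(\hat w-m)\big)\le g(A+\lambda I).
$$

An infimum is at most an average, so

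$$
\inf_w\mathbb P_w(\hat w-w\in K)\ \le\ \mathbb P(\hat w-W\in K)\ \le\ \mathbb E\,g(A+\lambda I).
$$

The law of $A$ does not depend on $\lambda$. As $\lambda\downarrow0$, the right side tends to $\mathbb E\,g(A)=p(K)$ by bounded convergence. ∎

**Proof of the Theorem.** We first check that $K_t=\{u:L(u)\le t\}$ belongs to $\mathcal K$ for $0\le t<\infty$.

The function $L$ is finite and convex, hence continuous, and $L(0)=0$. It is even, because $e$ is even and $(X,-\eta)$ has the same law as $(X,\eta)$. For $u\ne0$, strict convexity and (1) give

$$
2L(u)=\mathbb E\big[e(\eta+\langle u,X\rangle)+e(\eta-\langle u,X\rangle)-2e(\eta)\big]>0 .
$$

So $c=\min_{|u|=1}L(u)$ is positive, and convexity gives $L(u)\ge c|u|$ for $|u|\ge1$. Hence $K_t\in\mathcal K$.

Next, $\mathbb E_w\,e(\langle v,X\rangle-Y)=L(v-w)+\mathbb E\,e(\eta)$ and $\min L=0$, so $\mathcal E_w(v)=L(v-w)$. Lemma 2 with $K=K_t$ therefore reads

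$$
\inf_w\mathbb P_w\big(\mathcal E_w(\hat w)\le t\big)\ \le\ \mathbb P\big(L(Z)\le t\big)\ \le\ \inf_w\mathbb P_w\big(\mathcal E_w(\hat w_{\rm LS})\le t\big). \tag{2}
$$

The second inequality gives $R_\delta(\hat w_{\rm LS})\le q_\delta$.

Conversely, let $\hat w$ be any estimator and let $t>R_\delta(\hat w)$. The left side of (2) is then at least $1-\delta$, so $q_\delta\le t$. Hence $q_\delta\le R_\delta(\hat w)$, which also holds trivially if $R_\delta(\hat w)=\infty$. ∎

## 4. Remarks

**What the proof uses.** Lemma 2 holds for any joint law of $(X_1,\dots,X_n)$ that does not depend on $w$, provided the design is independent of the noise. It also covers randomized estimators: include the random seed in the conditioning.

The minimax formula therefore holds for every loss $L(\hat w-w)\ge0$ such that the sublevel sets of $L$ lie in $\mathcal K$, whether or not $L$ is convex. Boundedness of those sets cannot simply be dropped. For $L(u)=\min(|u|,1)$ and $n<d$, every estimator has risk at most $1$, while $q_\delta=\infty$.

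**A step that is avoided.** To identify its limit, the proof in [EME] asserts that the sets $(\widehat\Sigma_n+\lambda I)^{1/2}K_t$ decrease as $\lambda\downarrow0$. This inclusion can fail. Take $\widehat\Sigma_n=\operatorname{diag}(1,4)$ and let $K_t$ be a very thin ellipse along $(1,1)$. Its images are thin ellipses around lines of slope $\sqrt{(4+\lambda)/(1+\lambda)}$, which varies with $\lambda$. The limit stated there is nevertheless correct, as the continuity of $g$ shows.
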